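\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ese}{Example}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\newtheorem{que}{Question}[section]
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\Lie{\mathcal{L}}

\title{Contact vector fields and averages of closed $L^1$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pansu and Tripaldi showed that, below top degree, the averaging pairing on the $\ell^{q,1}$ cohomology of abelian and Heisenberg groups is zero. We give a one-page proof which treats all degrees at once and uses only ordinary differential forms. It consists of truncating the generator of dilations to a compactly supported contact vector field, then applying Cartan's formula and dominated convergence.
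\end{abstract}
\maketitle

\section{Introduction}

\subsection{From fluxes to averages}

Let $F$ be an integrable, divergence free vector field on $\R^n$, $n\geq 2$. Its flux through the hyperplane $\{x_i=s\}$ is both constant and integrable as a function of $s$, so it is zero. Hence $\int_{\R^n}F=0$. Viewing $F$ as a closed $(n-1)$-form, one is led to ask what happens in other degrees and on other groups.

Let $G$ be an $n$-dimensional Lie group, with an orientation and a left-invariant Riemannian metric. An $L^1$ form $\omega$ of degree $k<n$ is \emph{closed} if
\begin{equation}\label{closed}
\int_G\omega\wedge d\eta=0\quad\text{for every smooth compactly supported $(n-k-1)$-form }\eta.
\end{equation}
For smooth $\omega$, this amounts to $d\omega=0$. Following P.~Pansu and F.~Tripaldi \cite{PT}, we call \emph{averages} of $\omega$ the numbers
$$
\int_G\omega\wedge\beta,
$$
where $\beta$ ranges over closed left-invariant $(n-k)$-forms.

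\subsection{The pairing on $\ell^{q,1}$ cohomology}

Let $G$ be a Carnot group and $1\leq q\leq\infty$. Theorem 3.3 of \cite{PR} identifies $\ell^{q,1}H^k(G)$, for $h$ large, with the space of closed $k$-forms in $W^{h,1}$ modulo those which are differentials of forms in $W^{h,q}$. In particular, classes are represented by closed $L^1$ forms. Averaging representatives defines the \emph{averaging pairing}
$$
\ell^{q,1}H^k(G)\otimes H^{n-k}(\mathfrak{g})\to\R,
$$
provided the result does not depend on their choice.

In \cite{PT}, the pairing is first shown to be well defined for $q$ up to an explicit exponent $q(G,k)$. For $\R^n$ this exponent is $\frac{n}{n-1}$. For the Heisenberg group $\H^{2m+1}$ it is $\frac{2m+2}{2m}$ if $k=m+1$ and $\frac{2m+2}{2m+1}$ otherwise. The main result, Theorem 1.2 of \cite{PT}, is that for these groups the pairing is zero when $1\leq k<n$ and $1\leq q\leq q(G,k)$. Its proof goes through Rumin's complex, and degree $k=m$ requires a separate, much longer argument.

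\begin{que}
Is there one elementary reason for the vanishing of averages, valid in all degrees?
\end{que}

\subsection{Vanishing of averages}

We answer by giving a direct proof of the theorem of Pansu and Tripaldi, in the following form.

\begin{theorem}\label{main}
Let $G$ be $\R^n$, or $\H^{2m+1}$ with $n=2m+1$, and let $1\leq k<n$. For every closed $L^1$ $k$-form $\omega$ and every closed left-invariant $(n-k)$-form $\beta$,
$$
\int_G\omega\wedge\beta=0.
$$
Consequently, the averaging pairing is well defined and vanishes on $\ell^{q,1}H^k(G)$ for every $q\in[1,\infty]$, in particular for $q\in[1,q(G,k)]$.
\end{theorem}

The well-definedness theorem of \cite{PT}, which concerns all Carnot groups, is neither used nor reproved here.

Applications also call for a version in Rumin's complex $(E_0^\bullet,d_c)$. One of the two lemmas behind Theorem \ref{main} provides it, and for more groups.

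\begin{theorem}\label{rumin}
Let $G$ be a Carnot group of dimension $n$, and let $1\leq k<n$. Assume that a single weight occurs in $H^{n-k}(\mathfrak g)$, as is the case for Heisenberg groups. Then $\int_G\omega\wedge\beta=0$ for every $d_c$-closed $L^1$ Rumin $k$-form $\omega$ and every left-invariant Rumin $(n-k)$-form $\beta$.
\end{theorem}

A.~Baldi, B.~Franchi and P.~Pansu \cite[Theorem 1.1]{BFP} prove the next statement under the extra assumption that the averages of $\omega$ vanish. Theorems \ref{main} and \ref{rumin} remove that assumption.

\begin{cor}
Let $1\leq k<n$. Every closed $L^1$ $k$-form $\omega$ on $G=\R^n$, and every $d_c$-closed $L^1$ Rumin $k$-form $\omega$ on $G=\H^{2m+1}$, has a primitive $\phi$ (for $d$, resp.\ $d_c$) with $\|\phi\|_{q(G,k)}\leq C\|\omega\|_1$.
\end{cor}

This is the statement from which \cite{PT} derives that $\ell^{q,1}H^k(G)=0$ for $q\geq q(G,k)$.

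\subsection{Methods}

Let $D$ be the generator of dilations. A closed left-invariant form $\beta$ of weight $w>0$ has the primitive $\frac1w\iota_D\beta$. If this primitive can be truncated at larger and larger scales while its differential stays bounded, then \eqref{closed} forces the average to vanish. On $\R^n$, it suffices to multiply by a cut-off function. On $\H^{2m+1}$, this fails when $\beta$ contains the contact form $\tau$: the primitive grows quadratically, and the derivative of a cut-off at scale $R$ only gains a factor $1/R$.

In \cite{PT}, the difficulty is handled with Rumin's complex, a Leibniz rule for it, and primitives of linear growth. This covers $k\neq m$. For $k=m$, primitives of $\omega$ itself are constructed on shells. This takes an $L^1$ Poincar\'e inequality, based on a pseudodifferential homotopy from \cite{BFP}, and a comparison of different primitives.

Here, we truncate $D$ \emph{among contact vector fields}. For the resulting field $V$, the exact form $d\iota_V\beta=\Lie_V\beta$ is a multiple of $\tau$ whenever $\beta$ is. This is all that is needed to keep its rescalings bounded. No Rumin complex, Lefschetz decomposition or Poincar\'e inequality enters the proof of Theorem \ref{main}.

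Several ingredients are borrowed. Testing against a truncated primitive of $\beta$ is the argument of \cite{PT} for $\R^n$ and for $k\neq m$. The rescaling in Lemma \ref{rescale} is the one by which J.~Van Schaftingen \cite[Section 2]{VS} shows that $L^1$ fields on $\R^n$ killed by a cocanceling operator have zero integral. His result contains the abelian case, and our proof of Theorem \ref{rumin} adapts his argument to $d_c$. Related duality estimates appear in \cite{BVS} and, on stratified groups, in \cite{VSY}. Truncating a contact vector field through its Hamiltonian is classical, see \cite[Section 2.3]{Geiges} and, for Heisenberg groups, \cite{KR}. What appears to be new is the use of $\iota_V\beta$ as a test form.

\subsection{Organization of the paper}

Section \ref{cutoffs} contains the two lemmas. Theorem \ref{main} is deduced from them in Section \ref{vanishing}. Section \ref{ruminforms}, which is not needed for Theorem \ref{main}, deals with Rumin forms.

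\section{Dilations and cut-offs}\label{cutoffs}

\subsection{Rescaling}

On a Carnot group $G$ with dilations $\delta_t$ and origin $0$, fix a left-invariant coframe $\theta_1,\ldots,\theta_n$ such that $\delta_t^*\theta_i=t^{w_i}\theta_i$. The monomial $\theta_I=\theta_{i_1}\wedge\cdots\wedge\theta_{i_h}$ has \emph{weight} $w(I)=w_{i_1}+\cdots+w_{i_h}$. A form has weight $w$ (resp.\ weight $\geq w$) if it involves only monomials of weight $w$ (resp.\ $\geq w$). A form is in $L^1$ when its coefficients in this coframe are.

\begin{lemma}\label{rescale}
Let $\beta$ be a left-invariant form of weight $w$. Let $\gamma$ be a smooth compactly supported form of weight $\geq w$, equal to $\beta$ near $0$. Then, for every $L^1$ form $\omega$ of complementary degree,
$$
\int_G\omega\wedge\beta=\lim_{t\to0}\,t^{-w}\int_G\omega\wedge\delta_t^*\gamma.
$$
\end{lemma}

\begin{proof}
Write $\gamma=\sum_{w(I)\geq w}g_I\,\theta_I$. The coefficients of
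$$
t^{-w}\delta_t^*\gamma=\sum_{w(I)\geq w}t^{w(I)-w}\,(g_I\circ\delta_t)\,\theta_I
$$
are bounded uniformly in $t\in(0,1]$. On any given compact set, this form equals $t^{-w}\delta_t^*\beta=\beta$ once $t$ is small. Dominated convergence applies.
\end{proof}

\subsection{Truncating the generator of dilations}

Let $D$ be the vector field whose flow is $s\mapsto\delta_{\exp s}$. A left-invariant form $\beta$ of weight $w$ satisfies $\delta_t^*\beta=t^w\beta$, hence
\begin{equation}\label{euler}
\Lie_D\beta=w\beta.
\end{equation}

On $\R^n$, we take the coframe $dx_i$, of weight $1$. On $\H^{2m+1}$, we use exponential coordinates $(x,y,z)\in\R^m\times\R^m\times\R$, in which $\delta_t(x,y,z)=(tx,ty,t^2z)$. The coframe consists of the $dx_i$ and $dy_i$, of weight $1$, and of
$$
\tau=dz-\tfrac12\sum_i(x_i\,dy_i-y_i\,dx_i),
$$
of weight $2$. One has $d\tau=-\sum_i dx_i\wedge dy_i$, and the dual frame is
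$$
X_i=\partial_{x_i}-\tfrac12y_i\,\partial_z,\qquad Y_i=\partial_{y_i}+\tfrac12x_i\,\partial_z,\qquad Z=\partial_z.
$$

\begin{lemma}\label{field}
On $\R^n$ and on $\H^{2m+1}$, there is a smooth compactly supported vector field $V$ which equals $D$ near $0$ and for which, in the Heisenberg case, $\Lie_V\tau=g\tau$ for some function $g$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. On $\R^n$, take $V=\chi D$. On $\H^{2m+1}$, let $f=2z\chi$ and
$$
V=fZ+\sum_i\big((Y_if)X_i-(X_if)Y_i\big).
$$
Near $0$, $f=2z$, so $V=2zZ+\sum_i(x_iX_i+y_iY_i)=2z\partial_z+\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i})=D$. Finally,
$$
\Lie_V\tau=d(\tau(V))+\iota_Vd\tau=df-\sum_i\big((X_if)\,dx_i+(Y_if)\,dy_i\big)=(Zf)\,\tau.\qedhere
$$
\end{proof}

\section{Averages on abelian and Heisenberg groups}\label{vanishing}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=n-k\geq1$. Write $\beta=a+\tau\wedge b$, where $a$ and $b$ are constant coefficient forms in the $dx_i$ and $dy_i$ (on $\R^n$, $\beta=a$). Since $a$ is closed, so is $\tau\wedge b$. By linearity, we may assume that either $\beta=a$, of weight $w=h$, or $\beta=\tau\wedge b$, of weight $w=h+1$.

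Let $V$ be given by Lemma \ref{field}, and put
$$
\eta=\tfrac1w\,\iota_V\beta,\qquad \gamma=d\eta.
$$
Both forms are smooth and compactly supported. As $\beta$ is closed, Cartan's formula gives $\gamma=\frac1w\Lie_V\beta$. By \eqref{euler}, $\gamma=\beta$ near $0$.

Moreover, $\gamma$ has weight $\geq w$. If $w=h$, this is true of every $h$-form. If $\beta=\tau\wedge b$, then
$$
\Lie_V\beta=\tau\wedge(gb+\Lie_Vb)
$$
is a multiple of $\tau$, so it has weight $h+1$.

Lemma \ref{rescale} and \eqref{closed} now give
$$
\int_G\omega\wedge\beta=\lim_{t\to0}\,t^{-w}\int_G\omega\wedge d(\delta_t^*\eta)=0.
$$
Thus all representatives of all classes in $\ell^{q,1}H^k(G)$ have zero averages, whatever $q$ is. So the pairing is well defined and zero.
\end{proof}

\begin{ese}
Take $G=\H^3$ and $k=1$, the first instance of the exceptional degree of \cite{PT}. For $\beta=\tau\wedge dx$ one has $w=3$ and
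$$
\gamma=\tfrac13\,\tau\wedge\big((Zf+XYf)\,dx+(Y^2f)\,dy\big).
$$
Only derivatives of weight $2$ of the Hamiltonian $f=2z\chi$ appear. They exactly compensate the quadratic growth of $z$.
\end{ese}

\begin{oss}
The assumption $k<n$ is what allows division by $w$. It is necessary, since an $L^1$ $n$-form can have any integral. On the other hand, the proof applies unchanged when the coefficients of $\omega$ are finite measures.
\end{oss}

\section{Averages of Rumin forms}\label{ruminforms}

We use the following standard properties of Rumin's complex on a Carnot group $G$, see \cite{R94}, \cite{R99} and \cite[Section 4]{PR}.
\begin{enumerate}
\item $E_0^h$ is the space of smooth sections of a left-invariant subbundle of $\Lambda^hT^*G$. Its fibre is graded by weight and isomorphic, as a graded space, to $H^h(\mathfrak g)$.
\item $d_c:E_0^h\to E_0^{h+1}$ is a differential operator which commutes with $\delta_t^*$ and kills left-invariant Rumin forms.
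\item $(E_0^\bullet,d_c)$ is homotopy equivalent to the de Rham complex of $G$, hence exact in positive degrees.
\end{enumerate}
An $L^1$ Rumin $k$-form $\omega$ is $d_c$-closed, in the sense of distributions, when $\int_G\omega\wedge d_c\eta=0$ for every compactly supported $\eta\in E_0^{n-k-1}$.

\begin{proof}[Proof of Theorem \ref{rumin}]
By (1), all forms in $E_0^{n-k}$ have the same weight $w$. By (2) and (3), $\beta=d_c\alpha$ for some $\alpha\in E_0^{n-k-1}$. Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Then $\gamma=d_c(\chi\alpha)$ is compactly supported, has weight $w$ and equals $\beta$ near $0$. By Lemma \ref{rescale} and (2),
$$
\int_G\omega\wedge\beta=\lim_{t\to0}\,t^{-w}\int_G\omega\wedge d_c\big(\delta_t^*(\chi\alpha)\big)=0.\qedhere
$$
\end{proof}

\begin{ese}
For $\H^{2m+1}$, $H^h(\mathfrak g)$ has weight $h$ if $h\leq m$ and $h+1$ if $h>m$. Theorem \ref{rumin} therefore applies for all $1\leq k\leq 2m$.
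\end{ese}

\begin{ese}
For the Cartan group, the free nilpotent group of step $3$ on two generators, the weights in degrees $1,2,3,4$ are $1,4,6,9$ respectively. Theorem \ref{rumin} again applies for all $1\leq k<n=5$. A.~Baldi and A.~Rosa \cite{BR} use this vanishing, with a reference to \cite{PT}, in proving their $L^1$ Poincar\'e inequality on that group.
\end{ese}

\begin{oss}
When several weights occur in $H^{n-k}(\mathfrak g)$, the same proof covers the forms $\beta$ of lowest weight. We make no claim about the others.
\end{oss}

\end{document}
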